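\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}

\title{One Deviation for Sequential Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paes Leme, Syrgkanis and Tardos proved that sequential first price auctions with
unit-demand bidders have price of anarchy at most $2$ for pure subgame perfect
equilibria and at most $4$ for mixed ones. Earlier proofs need a separate
deviation and a separate estimate for each bound. We derive both bounds from one
inequality: a bidder waits for his item in the optimal matching, and bids just
above the price it fetched in an independent run of the equilibrium. An
appendix, which the proof does not use, shows that the exact price of anarchy of
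mixed equilibria is $3.146\ldots$, so the two cases really do have different
constants.
\end{abstract}

\section{Introduction}

When items belong to different sellers, it is natural to sell them one after
another, each in its own auction. The rules of such a market are simple, but its
equilibria are not, since a bid in one round can change the play in all later
rounds. Paes Leme, Syrgkanis and Tardos \cite{PST} showed that the welfare can be
bounded nonetheless. Their main theorem says that, with first price auctions and
unit-demand bidders, a pure subgame perfect equilibrium achieves at least a half
of the optimal welfare, and a mixed one at least a quarter.

The proofs we know treat these two statements separately. In a pure equilibrium
a bidder knows the price of every item and can outbid it. In a mixed equilibrium
the price is random, so a different bid is chosen, and a different argument shows
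that it works. In this note the first argument is made to cover both cases, by
letting the bidder outbid a \emph{sample} of the price.

\subsection{Our Results}

\noindent\textbf{One proof for both bounds.}
In Section~\ref{sec:unit} we prove the full theorem from the definition of
equilibrium. The only probability involved is that an independent copy of a
random number is at least as large as the original with probability at least
$1/2$, and with probability $1$ if the number is constant. These two
probabilities give the constants $4$ and $2$. The same proof covers rounds with
several items and approximately unit-demand markets.

\medskip\noindent\textbf{What is simplified.}
The shortest earlier proof that we know of has two parts. For pure equilibria it
outbids the known price \cite{PST}. For mixed equilibria it bids half of the
value, as in \cite{RST}, inside the sequential composition argument of
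\cite{ST13}, and estimates the winning and the losing case separately. Neither
part replaces the other: the first deviation is unavailable when prices are
random, and the second analysis gives only $4$ when they are not. Our proof
removes the second part, with no conditioning on histories, Markov inequality,
integral or composition theorem in its place. For pure equilibria alone we claim
no saving: there our proof reduces to the one given in \cite{PST} for
approximately unit-demand markets. The gain is that the whole theorem now costs
one sentence more than its pure half.

\medskip\noindent\textbf{The two cases differ.}
One might hope for a still simpler statement, with the constant $2$ for all
equilibria. Appendix~\ref{app:mixed} rules this out: the mixed price of anarchy
is the root $\rho=3.146\ldots$ of $\rho=2+\ln\rho$. In particular no smoothness
argument can prove the pure bound, as it would apply to mixed equilibria too.

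\subsection{Related Work}

\noindent\textbf{Sequential auctions.}
Following the equilibrium until one's optimal item appears, bidding for it and
then leaving is the device of \cite{PST}, as is bounding revenue by welfare. We
keep both. Their pure bound is proved by three cases. Their mixed bound uses a
bid of twice the conditional expected price at each node of the game tree, and
Markov's inequality. Syrgkanis and Tardos \cite{ST12} improved the mixed bound to
$2e/(e-1)\approx3.16$, even with incomplete information, using a random bid with
a specially chosen density. They asked whether the increase over $2$ is
necessary, and later turned the argument into a composition theorem for smooth
mechanisms \cite{ST13}.

\medskip\noindent\textbf{Bidding against a price distribution.}
Drawing a bid from the distribution of the prices, and then appealing to
symmetry, is an idea of Feldman, Fu, Gravin and Lucier \cite[Lemma~3]{FFGL}, who
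used it for simultaneous auctions with subadditive bidders. Our contribution to
the proof is the observation that in the sequential game this bid yields both
halves of the theorem at once.

\medskip\noindent\textbf{Tight bounds.}
Hassidim and Mansour \cite{HM} characterized the outcomes of pure subgame perfect
equilibria by means of a punishment that leaves every bidder with nothing. Both
of our examples use it. The upper bound in the appendix is a routine optimization
of known arguments, and the same constant appears for uniform price auctions in
\cite{KMST}. The price distribution in the matching lower bound is of the kind
familiar from simultaneous first price auctions \cite{CKST}. We have not found
that lower bound in the literature.

\section{Sequential Item Auctions}

There are $n$ bidders and $m$ items, and all valuations are common knowledge. The
items are sold in a fixed order by sealed-bid first price auctions: the highest
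bidder wins and pays his bid, with ties broken by a fixed rule. As in \cite{PST},
a bid is a number $x\ge0$ or a symbol $x+$, which beats $x$, loses to every
larger number, and costs $x$. The upper bounds hold with or without these
symbols, and whatever is announced between rounds.

A strategy chooses each bid as a function of what the bidder has observed and, if
it is mixed, of his private coin flips. A bidder's utility is his value for the
items he wins minus his payments. A \textbf{subgame perfect equilibrium} is a
strategy profile that is a Nash equilibrium after every history. The upper bounds
use only that it is a Nash equilibrium of the whole game.

In a run of an equilibrium, let $p_j$ be the price of item $j$, let $A_i$ be the
set won by bidder $i$, and let $P_i$ be his total payment. The welfare and the
revenue are
\[
 W=\sum_i \E[v_i(A_i)],\qquad R=\sum_i \E[P_i]=\sum_j \E[p_j].
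\]
The \textbf{price of anarchy} is the supremum of $\opt/W$ over instances and
equilibria, where $\opt$ is the largest welfare of an allocation.

\subsection{First Price Auctions with Unit-Demand Bidders}\label{sec:unit}

Bidder $i$ is unit-demand if $v_i(S)=\max_{j\in S}v_{ij}$ for some numbers
$v_{ij}\ge0$, with $v_i(\emptyset)=0$. For such bidders $\opt$ is attained by a
matching.

Half of the welfare can be lost, as a small case of the construction in \cite{HM}
shows. Item $Y$ is sold before item $Z$. Bidder~1 wants only $Z$ and bidder~2
wants only $Y$, each with value $1$. Their bids for $Y$ are $(1+,\,0)$. If
bidder~1 gets $Y$ at price $1$, the bids for $Z$ are $(0+,\,0)$, and otherwise
they are $(1+,\,1)$. Both pairs are equilibria of the last round. Each bidder
ends with utility $0$, and no deviation earns more. Here $W=1$ and $\opt=2$.

\begin{theorem}[\cite{PST}]\label{thm:main}
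In a sequential first price auction with unit-demand bidders, $\opt\le 2W$ in
every pure subgame perfect equilibrium, and $\opt\le4W$ in every mixed one.
\end{theorem}

\begin{proof}
Always bidding $0$ guarantees nonnegative utility, so
$\E[P_i]\le\E[v_i(A_i)]<\infty$ for all $i$, and $R\le W$.

Let $p'$ be the prices in a second, independent run of the equilibrium. For every
item $j$,
\[
 \Pr[p_j\le p'_j]\ \ge\ \theta,\qquad\text{where $\theta=1$ in the pure case and
 $\theta=\tfrac12$ in the mixed case.}
\]
Indeed, in the pure case $p_j=p'_j$, and in general the events $p_j\le p'_j$ and
$p'_j\le p_j$ are equally likely and one of them occurs.

Suppose an optimal matching gives item $j$ to bidder $i$, and fix $\epsilon>0$.
Let $i$ privately sample $p'_j$, follow his equilibrium strategy until $j$ comes
up, bid $p'_j+\epsilon$ for it, and bid $0$ from then on. If everyone uses the
coin flips of the first run, then the earlier rounds and the rival bids for $j$
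are as in that run. So $i$ wins $j$ whenever $p_j\le p'_j$, and he pays at most
$P_i+p'_j+\epsilon$ in total. This deviation is not profitable, and
$\E[p'_j]=\E[p_j]$, so
\[
 \E[v_i(A_i)]-\E[P_i]\ \ge\ \theta\, v_{ij}-\E[P_i]-\E[p_j]-\epsilon .
\]
Cancel $\E[P_i]$, let $\epsilon\to0$, and sum over the matching to get
$\theta\cdot\opt\le W+R\le 2W$.
\end{proof}

The extension given in \cite{PST} needs no further work. For monotone nonnegative
valuations, let $\opt_M$ be the largest welfare of an allocation that gives each
bidder at most one item.

\begin{theorem}[\cite{PST}]
If $\opt\le\gamma\,\opt_M$, then $\opt\le2\gamma W$ in pure equilibria and
$\opt\le4\gamma W$ in mixed equilibria. This remains true if a round may consist
of several simultaneous first price auctions.
\end{theorem}

\begin{proof}
Repeat the proof above with $v_{ij}=v_i(\{j\})$ and a matching that attains
$\opt_M$, letting $i$ bid $0$ on the other items in the round of $j$. By
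monotonicity, winning $j$ still gives him value at least $v_{ij}$. Hence
$\theta\cdot\opt_M\le2W$.
\end{proof}

\appendix

\section{Pure vs Mixed Equilibria}\label{app:mixed}

Theorem~\ref{thm:main} does not depend on this appendix. Here we show that its
two cases cannot both have the constant $2$. We assume that all bids are
announced after each round, which is the default model of \cite{PST}. Like the
example in Section~\ref{sec:unit}, the construction uses weakly dominated bids as
threats, so it says nothing about refinements that exclude them.

A bidder's \emph{gain} in a round is his marginal value for the item minus its
price if he wins, and $0$ otherwise. His \emph{remaining utility} is the expected
sum of his gains in the rounds not yet completed.

\begin{lemma}[\cite{HM}]\label{lem:punish}
With at least two bidders, every subgame has a subgame perfect equilibrium in
which all remaining utilities are $0$.
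\end{lemma}

\begin{proof}
In each round let $\mu$ be the largest marginal value for the item. One bidder
who attains it bids $\mu+$, and the others bid $\mu$. All gains are $0$. A
deviator cannot win for less than $\mu$, so he never has a positive gain.
\end{proof}

\begin{theorem}
For unit-demand bidders, the price of anarchy of mixed subgame perfect equilibria
is the solution $\rho>1$ of $\rho=2+\ln\rho$.
\end{theorem}

\begin{proof}
\textbf{Upper bound.}
Let $(i,j)$ be a pair of an optimal matching with $v=v_{ij}>0$, and put
$w=\E[v_i(A_i)]$. In the deviation of Theorem~\ref{thm:main}, replace the bid for
$j$ by a constant $v-z$, where $0<z\le v$. This bid is paid only if it wins, so
the equilibrium condition gives $w\ge z\Pr[p_j<v-z]$. Therefore
\[
 v-\E[p_j]\ \le\ \int_0^v\Pr[v-p_j>z]\,dz
 \ \le\ \frac v\rho+\int_{v/\rho}^v\frac wz\,dz\ =\ \frac v\rho+w\ln\rho .
\]
Summing, $(1-1/\rho)\,\opt\le R+W\ln\rho\le(\rho-1)W$, that is, $\opt\le\rho W$.

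\medskip\noindent\textbf{The instance.}
The bidders are the nodes of a complete $N$-ary tree of height $L\ge1$, with
$N\ge3$. A bidder $i$ at height $h$ has \emph{size} $s_i=N^h$. He has a
\emph{reward} item $r_i$, worth $s_i$ to him. Unless he is the root, he has a
\emph{target} item $t_i$, worth $\rho s_i$ to him. Unless he is a leaf, he has a
\emph{fee} item $f_i$, worth nothing. All other values are $0$.

The \emph{block} of a non-leaf $k$ consists of the targets of his children,
followed by $f_k$. The blocks are sold in order of increasing height of $k$, and
the rewards are sold last. In particular, a bidder's block comes before his own
target.

\medskip\noindent\textbf{The strategies.}
Let $X$ take values in $[0,\rho-1]$, with $\Pr[X\le x]=1/(\rho-x)$ on that
interval. Then $\E[X]=\rho-1-\ln\rho=1$. In each round the following script names
one bidder, and all others bid $0$. Bidder $k$ starts his block with a budget of
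$s_k$, from which his payments are deducted.
\begin{itemize}
\item On the target $t_i$ of a child of $k$: if the remaining budget is at least
$(\rho-1)s_i$, then $k$ bids $(s_iX)+$ for a fresh sample of $X$. Otherwise $i$
bids $0+$.
\item On $f_k$: bidder $k$ bids $y+$, where $y$ is his remaining budget.
\item On $r_i$: bidder $i$ bids $0+$.
\end{itemize}
After any bid that the script does not allow, play switches to the equilibrium of
Lemma~\ref{lem:punish}.

\medskip\noindent\textbf{Equilibrium.}
The number of rounds is finite, so it suffices to check deviations in a single
round, at histories that follow the script. When $k$ randomizes, he is
indifferent among the allowed bids: he pays exactly $s_k$ in his block for items
worthless to him, he pays nothing elsewhere, and whether he gets $t_k$ depends
only on his parent's samples.

A forbidden bid earns bidder $i$ only its gain in the current round. Under the
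script his remaining utility is never negative. Indeed, until he receives $t_i$
or $r_i$ he has at most $s_i$ to pay and at least $s_i$ to receive, and
afterwards he has nothing to pay. So a forbidden bid can help only on $t_i$ or
$r_i$, and by then his payments are complete. If the script gives him the item
for free, he cannot do better. Otherwise the item is $t_i$ and his parent bids
$(s_iX)+$. A bid of amount $b$ then has expected gain at most
\[
 \max\{\rho s_i-b,\,0\}\cdot\Pr[s_iX\le b]\ \le\ s_i ,
\]
while the script gives him $s_i$ through $r_i$.

\medskip\noindent\textbf{Welfare.}
The sizes on each level of the tree sum to $N^L$, so allocating every target to
its owner shows that $\opt\ge\rho LN^L$. Let $q_N$ be the expected fraction of a
parent's children who get their targets in equilibrium. It is the same for all
parents and does not depend on $L$, and
\[
 W\le(L+1)N^L+\rho\, q_N LN^L .
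\]
Fix $\delta\in(0,1)$. By the law of large numbers, with probability tending to
$1$ as $N\to\infty$, a sum of $\lceil(1-\delta)N\rceil$ samples of $X$ is at most
$N-(\rho-1)$. In that event the parent buys the first $\lceil(1-\delta)N\rceil$
targets of his block. Hence $q_N\to0$, and the price of anarchy is at least
$\rho L/(L+1)$. Now let $L\to\infty$.
\end{proof}

\end{document}
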